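# Exponentially Small Anisotropic Shear Viscosity in a Layered Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a long-period one-dimensional lattice drives the spin 1 shear viscosity of a unitary Fermi gas parametrically below the Kovtun-Son-Starinets (KSS) value $\eta/s=1/4\pi$. We derive an explicit upper bound on $\eta_{xz}$ that falls exponentially with the barrier height, and we find the exact asymptotic prefactor. Kinetic theory is used only in the barriers, where the gas is dilute. In the strongly coupled wells the bound needs only momentum conservation and the second law. We also treat the harmonic trap proposed by Samanta, Sharma and Trivedi, within kinetic theory and to all orders in the trapping force. There the reduction of the viscosity saturates, and for steady shear of the dilute gas it never reaches 7%. For wells with the parameters of that proposal, our bound lies below the KSS value at a lattice depth of $60\,\mu$K and a period of $20\,\mu$m.

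---

*Introduction –* Strongly coupled isotropic fluids with classical gravity duals have $\eta/s=1/4\pi$, and KSS conjectured that no fluid has a smaller ratio [1] (we set $\hbar=k_B=1$). When a field singles out the $z$ direction, holographic calculations give spin 1 components $\eta_{xz}=\eta_{yz}$ below this value [2,3]. The measured ratio in the unitary Fermi gas comes within a factor of about six of $1/4\pi$ [4], so this gas is a natural place to look for the effect.

Samanta, Sharma and Trivedi [5] proposed to do so in a pancake-shaped harmonic trap, using the damping of the scissor and elliptic modes. In the relaxation time approximation they found a negative correction to $\eta_{xz}$ at second order in the force, with coefficient $c_2=-11/28$. A large reduction would require going beyond the range of that expansion, and they note that a violation of the bound is hard to establish in a controlled way [6]. Violations have been found in holographic models without translation symmetry [7], in anisotropic Dirac fluids at large $N$ [8], and in coupled Sachdev-Ye-Kitaev models [9]. We know of no controlled derivation for the unitary gas.

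In this paper we give one, by replacing the single pancake with a periodic stack. We also show why the single pancake is not enough in kinetic theory. The mechanism is related to the classical drag between plates in a rarefied gas [10]. Our test function arguments follow the spirit of variational principles for kinetic equations and non-reversible diffusions [11]. The new point is that they can be confined to the dilute region, so no model of the dense fluid is needed.

*Gravity results and their cold atom analogue –* A dilaton with constant gradient $\rho\gg T$ gives $\eta_{xz}/s\simeq 8\pi T^2/3\rho^2$ [3]. That system is extended along $z$, and $\eta_{xz}$ measures how well it conducts $x$ momentum in this direction. A potential $\phi(z)$ of period $d$ shares these features.

Consider a weak steady flow with $u_x(z+d)=u_x(z)+\Delta u$. The momentum flux $\Pi=T_{xz}$ is independent of $z$. The long-wavelength viscosity, and the heat $\mathcal D$ produced per period, area and time, are given by

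$$\Pi=-\eta_{xz}\frac{\Delta u}{d},\qquad \mathcal D=\frac{\Pi^2d}{\eta_{xz}}=\frac{\eta_{xz}(\Delta u)^2}{d}. \tag{1}$$

Place a maximum $\phi_0$ of the potential at $z=0$. Write $\zeta(z)=e^{[\mu-\phi(z)]/T}$ for the local fugacity, $\zeta_0=\zeta(0)$, and $\lambda=\sqrt{2\pi/mT}$. We call $|z|\le a<d/2$ the barrier and the rest of the period the well. We require the following.

1. In the barrier $\phi$ is smooth, even and non-increasing in $|z|$, and the gas obeys the linearized Boltzmann equation with the unitary cross section. This description is the leading order in $\zeta(a)$ [12,13] and in the gradient parameters $\phi'^2/mT^3$ and $\phi''/mT^2$.
2. The fluid in the well conserves $x$ momentum and has non-negative entropy production. It may be strongly coupled or superfluid.

Our main result is that these conditions imply

$$\eta_{xz}\le d\,G\left(9+\frac4\Lambda\right), \tag{2}$$

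where

$$G=\frac{2\zeta_0}{\lambda^4},\qquad \Lambda=\frac4\lambda\int_0^a\frac{\zeta\,dz}{\ln(\zeta/\zeta_0)+9/2}. \tag{3}$$

Here $\Lambda$ measures the optical depth of one flank of the barrier for atoms that can cross the top.

The exponential dependence in Eq. (2) is sharp. Suppose that the velocity change across the well and the heat produced there obey $(\Delta u_w)^2\le R_w\mathcal D_w$. For a hydrodynamic well this holds with $R_w=\int dz/\eta(z)$. Let $F=\max|\phi'|$. We will show that

$$\eta_{xz}=\frac{2d}{\lambda^4}\,e^{(\mu-\phi_0)/T}\,[1+o(1)] \tag{4}$$

along any sequence of potentials for which

$$\Lambda\to\infty,\qquad \delta\equiv\zeta_0\frac a\lambda\Big(1+\frac{aF}{T}\Big)^2\to0,\qquad GR_w\to0. \tag{5}$$

*Ultra-cold atoms –* In the derivations we set $m=T=1$. For a spin-balanced gas with $\delta f=(-\partial f_0/\partial\epsilon)h$, the linearized Boltzmann equation is

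$$(\partial_t+\mathcal A+\mathcal C)h=0,\qquad \mathcal A=\mathbf p\cdot\nabla-\nabla\phi\cdot\nabla_{\mathbf p}. \tag{6}$$

The collision operator $\mathcal C$ is symmetric and non-negative in the local inner product

$$\langle g,h\rangle=2\int\frac{d^3p}{(2\pi)^3}\Big(-\frac{\partial f_0}{\partial\epsilon}\Big)g^*h,$$

and it annihilates $1$, $\mathbf p$ and $p^2$. The streaming operator $\mathcal A$ is anti-Hermitian after integration over space.

Define $\|h\|_+^2=\langle h,\mathcal Ch\rangle$, which is the local heat production. For $Y$ orthogonal to the collision invariants define $\|Y\|_-^2=\langle Y,\mathcal C^{-1}Y\rangle$, so that $|\langle Y,h\rangle|\le\|Y\|_-\|h\|_+$. With $X=p_xp_z$, the stress is $\Pi=\langle X,h\rangle$ and the pressure is $P=\langle X,X\rangle$. The local viscosity and its usual one-term approximation are

$$\eta=\|X\|_-^2,\qquad \eta_1=P^2/\|X\|_+^2\le\eta. \tag{7}$$

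Now take the dilute unitary gas, and let a bar denote the average over the unit Maxwellian $M(\mathbf p)$. Then $\langle g,h\rangle=n\overline{gh}$ for real functions, and $\mathcal C=nL$. Atoms of opposite spin with $\mathbf g=\mathbf p-\mathbf p_*$ have cross section $16\pi/g^2$, so

$$\overline{hLh}=\frac12\int d^3p\,d^3p_*\,MM_*\,\frac{8\pi}{g}\big[(1-\mathsf P)(h+h_*)\big]^2 . \tag{8}$$

The projector $\mathsf P$ averages over the direction of $\mathbf g$ at fixed $\mathbf p+\mathbf p_*$. The collision frequency per unit density is

$$\nu(p)=\int d^3p_*M_*\frac{8\pi}{g}=8\sqrt{2\pi}\int_0^1e^{-y^2p^2/2}dy .$$

It obeys

$$\frac{8\pi}{\sqrt{p^2+3}}\le\nu\le\min\Big(\frac{8\pi}{p},\,8\sqrt{2\pi}\Big),\qquad \overline{hLh}\le2\,\overline{\nu h^2}. \tag{9}$$

The first inequality is Jensen's. The last follows by dropping $\mathsf P$ in Eq. (8).

We also need a lower bound on $L$. For $h$ odd in both $p_x$ and $p_z$,

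$$\overline{hLh}\ge\overline{\tilde\nu h^2}\ge\frac4{15}\,\overline{\nu h^2},\qquad \tilde\nu=4\sqrt{2\pi}\int_0^1(1-y^2)^2e^{-y^2p^2/2}dy. \tag{10}$$

To prove this we adapt the Hermite expansion used for Maxwell molecules [14]. Insert $1/g=(2/\sqrt\pi)\int_0^\infty e^{-r^2g^2}dr$ in Eq. (8). At fixed $r$ the weight is Gaussian. Up to a common scale,

$$\mathbf p,\ \mathbf p_*=\boldsymbol\xi\cos\vartheta\pm\boldsymbol\xi'\sin\vartheta,\qquad \sin^2\vartheta=\frac1{2+4r^2},$$

where $\boldsymbol\xi$ and $\boldsymbol\xi'$ are independent unit Gaussians. The orthonormal Hermite polynomials satisfy

$$e_j(\xi\cos\vartheta+\xi'\sin\vartheta)=\sum_l B_{jl}^{1/2}\,e_{j-l}(\xi)\,e_l(\xi'),$$

where $B_{jl}$ is the binomial probability of $l$ successes in $j$ trials with success probability $\sin^2\vartheta$.

Expand $h$ in products $e_{j_x}e_{j_y}e_{j_z}$, with $j_x$ and $j_z$ odd. Terms with different $(\mathbf j,\mathbf l)$ are orthogonal. In $h+h_*$, those with $l_x+l_y+l_z$ even are doubled and the rest cancel. Terms with exactly two odd $l_i$ are orthogonal to the range of $\mathsf P$.

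The probability that $l_i$ is odd is $o_i=(1-\cos^{j_i}2\vartheta)/2$, which lies between $\sin^2\vartheta$ and $1/2$ when $j_i\ge1$. Exactly two of the $l_i$ are therefore odd with probability at least

$$(1-o_y)o_xo_z+o_yo_x(1-o_z)\ge o_xo_z\ge\sin^4\vartheta .$$

So at each $r$ the quadratic form is at least $2\sin^4\vartheta$ times the integral of $h^2$ with the same weight.

Now integrate over $\mathbf p_*$ and set $y^2=2r^2/(1+2r^2)$. This reproduces the integral for $\nu$ with the extra factor $2\sin^4\vartheta=(1-y^2)^2/2$, which is $\tilde\nu$. Both factors in the integrand of $\tilde\nu$ decrease with $y$, and $\int_0^1(1-y^2)^2dy=8/15$. Chebyshev's integral inequality then gives $\tilde\nu\ge4\nu/15$, which completes the proof of Eq. (10).

Equation (10) also gives $\eta\le\overline{X^2/\tilde\nu}$. Let $J=\int_0^1(1-y^2)^{11/2}dy=231\pi/2048$. By the Cauchy-Schwarz inequality,

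$$\frac1{\tilde\nu}\le\frac{1}{4\sqrt{2\pi}J^2}\int_0^1(1-y^2)^9e^{y^2p^2/2}dy .$$

Since $\overline{X^2e^{y^2p^2/2}}=(1-y^2)^{-7/2}$ and $\eta_1=15/(32\sqrt\pi)$ [12], we obtain

$$\eta_1\le\eta\le\frac1{4\sqrt{2\pi}J}<1.065\,\eta_1 . \tag{11}$$

*Hydrodynamic modes in a harmonic trap –* We first apply Eq. (6) to the trap of Ref. [5], allowing any degeneracy and any collision operator. The functions $xz$, $zp_x$, $xp_z$ and $X$ span a space $\mathcal S$ that is invariant under $\mathcal A$. Its orthogonal complement is then invariant as well. The operator $\mathcal C$ annihilates the first three functions.

For a source in $\mathcal S$ at frequency $\omega$, with $\mathrm{Im}\,\omega>0$, write

$$h=c_Q\,xz+\alpha_xzp_x+\alpha_zxp_z+c_X(X+k),\qquad k\perp\mathcal S .$$

Projecting Eq. (6) on the complement of $\mathcal S$ fixes $k$ through

$$(-i\omega+\mathcal A)k+[\mathcal C(X+k)]_\perp=0. \tag{12}$$

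Define $\gamma(\omega)=\int\langle X,\mathcal C(X+k)\rangle/\int P$, with integrals over the trap. Apart from source terms, the remaining equations are

$$i\omega c_Q=-\omega_x^2\alpha_x-\omega_z^2\alpha_z,\qquad (i\omega-\gamma)c_X=\alpha_x+\alpha_z,$$

$$i\omega\alpha_x=c_Q-\omega_z^2c_X,\qquad i\omega\alpha_z=c_Q-\omega_x^2c_X .$$

These are the moment equations of Ref. [15], with the exact $\gamma(\omega)$ in place of a constant rate. For weak damping the decay rates are

$$\Gamma_{\rm scissor}=\frac{2\omega_x^2\omega_z^2}{\omega_x^2+\omega_z^2}\,\mathrm{Re}\frac1\gamma,\qquad \Gamma_{\rm elliptic}=\frac{(\omega_z^2-\omega_x^2)^2}{\omega_x^2+\omega_z^2}\,\mathrm{Re}\frac1\gamma .$$

They agree with Ref. [5] when $\int\eta_{xz}$ is identified with the real part of $H(\omega)=\int P/\gamma(\omega)$. Thus $H$ is the integrated viscosity that the two modes measure. It obeys

$$\mathrm{Re}\,H(\omega)\ge\frac{(\int P)^2}{\int P^2/\eta_1}. \tag{13}$$

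To see this, take the inner product of Eq. (12) with $k$, which gives

$$\mathrm{Re}\,\gamma\int P=\int\|X+k\|_+^2+\mathrm{Im}\,\omega\int\langle k,k\rangle .$$

The Cauchy-Schwarz inequality gives $|\gamma\int P|^2\le\int\|X\|_+^2\int\|X+k\|_+^2$. Dividing the first relation by the second proves Eq. (13), and real frequencies follow as limits.

At fixed $\mu$ and $T$, the right side of Eq. (13) and the total entropy both scale as $1/\omega_x\omega_y\omega_z$. Their ratio is a positive floor that does not depend on the anisotropy. A related variational bound is known for spin drag [16].

For steady shear there is also a ceiling. Take the pancake limit $\omega_x=\omega_y=0$, and sustain the elliptic flow by a force along $x$ proportional to $z$. We normalize it so that $(\mathcal A+\mathcal C)h=-\omega_z^2zp_x$. Then $c_X=1$ and $\gamma(0)\int P=\int\|h\|_+^2$.

Momentum balance gives $\Pi'=-n\omega_z^2z=P'$, so $\Pi=P$ at each $z$. Hence $\|h\|_+^2\ge P^2/\eta$, and

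$$\frac{(\int P)^2}{\int P^2/\eta_1}\le H(0)\le\frac{(\int P)^2}{\int P^2/\eta}. \tag{14}$$

The right side is the isotropic Navier-Stokes result for this flow. By Eq. (11), no value of $\omega_z$ lowers it by as much as 7% in the dilute unitary gas.

In a momentum-conserving relaxation time approximation $\mathcal CX=X/\tau(z)$, so $\eta=\eta_1$ at any degeneracy and the correction vanishes identically. Indeed $h=X+u(z)p_x$ with $u'=-1/\tau$ is then an exact solution. A local correction such as $c_2$ therefore does not carry over to this observable.

*Anisotropy from a periodic potential –* We now prove Eq. (2). Only the part of $h$ that is odd in $p_x$ matters. For any test function $\psi$, a steady solution in the barrier satisfies

$$\frac d{dz}\langle p_z\psi,h\rangle=\langle\mathcal A\psi,h\rangle-\langle\psi,\mathcal Ch\rangle. \tag{15}$$

An atom has enough energy to cross the top if $|p_z|>q(z)\equiv\sqrt{2(\phi_0-\phi)}$. Let $\Theta$ be the indicator of this condition, and set

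$$\chi=p_x\Theta,\qquad \ell(z)=\frac{q^2+9}{8\pi n},\qquad w(z)=\int_0^{|z|}\frac{dz'}{\ell}.$$

Then $w(a)=\Lambda$. Also $\mathcal A\chi=0$, because $\Theta$ depends only on $p_z^2/2+\phi$. Using $n=n_0e^{q^2/2}$, with $n_0=n(0)=\sqrt{2\pi}\,G$, we find at every $z$

$$\langle |p_z|\chi,p_x\rangle=2G,\qquad \overline{p_z^2\chi^2/\nu}\le2G\ell,\qquad n^2\,\overline{\nu\chi^2}\le\frac{2G}{\ell}\min\Big(10,\,1+\frac9{q^2}\Big). \tag{16}$$

The first relation is a Gaussian integral. For the second, Eq. (9) gives $|p_z|/\nu\le(p^2+3)/8\pi$, and the mean of $p^2$ with weight $p_x^2|p_z|\Theta M$ is $q^2+6$.

For the third, $\nu\le8\pi|p_z|/q^2$ on the support of $\Theta$, which gives $n\overline{\nu\chi^2}\le16\pi G/q^2$. In addition, $\nu\le8\sqrt{2\pi}$ and $n\overline{\chi^2}=n\,\mathrm{erfc}(q/\sqrt2)\le n_0$ give $n\overline{\nu\chi^2}\le16\pi G$. We use the former for $q\ge1$ and the latter for $q<1$.

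On $0\le z\le a$ choose

$$\psi=p_x-b(w)\chi,\qquad b(0)=1,\quad b(\Lambda)=0 .$$

This function vanishes at the top, where $\Theta=1$, and equals $p_x$ at $z=a$. Integrating Eq. (15), with $\dot b=db/dw$, gives

$$\Pi=\int_0^a dz\Big[-\frac{\dot b}{\ell}\langle p_z\chi,h\rangle+b\,\langle\chi,\mathcal Ch\rangle\Big]. \tag{17}$$

No boundary condition at $z=a$ has been used. This is why the result does not depend on the fluid in the well.

The first term in Eq. (17) involves only the part of $h$ that is odd in $p_z$, and the second only the even part. These parts contribute additively to $\|h\|_+^2$. With $\mathcal D_+=\int_0^a\|h\|_+^2dz$, the Cauchy-Schwarz inequality gives

$$\Pi^2\le\mathcal D_+\int_0^adz\Big[\frac{\dot b^2}{\ell^2}\|p_z\chi\|_-^2+b^2\|\chi\|_+^2\Big]. \tag{18}$$

The function $p_z\chi$ is odd in both $p_x$ and $p_z$. Equations (9), (10) and (16) therefore give

$$\Pi^2\le2G\,\mathcal D_+\int_0^\Lambda dw\Big[\frac{15}4\dot b^2+20\,b^2\Big].$$

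The minimum of this integral over $b$ is $\sqrt{75}\coth(4\Lambda/\sqrt3)$. Since $\coth x\le1+1/x$, it is less than $9+4/\Lambda$.

The other flank obeys the same inequality, and the well produces non-negative heat. Hence $\mathcal D\ge\Pi^2/[G(9+4/\Lambda)]$. Together with Eq. (1), this proves Eq. (2).

*The exact prefactor –* To prove Eq. (4) we use one published result. For cutoff soft collision kernels, which include the isotropic $1/g$ kernel of Eq. (8), the operator $K=1-\nu^{-1}L$ is compact on $L^2(\nu M\,d^3p)$ [17].

Among functions odd in $p_x$, the kernel of $1-K$ is spanned by $p_x$. Its pseudo-inverse is therefore $1+K'$ with $K'$ compact. The formula $\|Y\|_-^2=\overline{Y(1+K')(Y/\nu)}$ extends our definition to all $Y$ odd in $p_x$. It shows that $\|Y\|_-^2\le C\,\overline{Y^2/\nu}$, where $C$ denotes constants independent of the potential.

As $q\to\infty$ the projector $\Theta$ tends strongly to zero, so $\Theta K\Theta$ and $\Theta K'\Theta$ tend to zero in norm. With Eq. (16), this gives

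$$\|p_z\chi\|_-^2,\ \big\||p_z|\chi\big\|_-^2\le2G\ell\,E(q),\qquad \|\chi\|_+^2,\ \|\mathrm{sgn}(p_z)\chi\|_+^2\le\frac{2G}{\ell}E(q), \tag{19}$$

where $E$ is a fixed bounded function that tends to 1 at large $q$.

Now take $b=\sinh(\Lambda-w)/\sinh\Lambda$, for which $\int_0^\Lambda(\dot b^2+b^2)dw=\coth\Lambda$. For fixed $Q$, the region $q\le Q$ has optical depth at most $Ca\zeta_0e^{Q^2/2}$, which vanishes in the limit (5). Letting $Q\to\infty$ afterwards, we find

$$\int_0^\Lambda E\,(\dot b^2+b^2)\,dw\to1. \tag{20}$$

Equation (18) then gives $\eta_{xz}\le dG[1+o(1)]$.

For the opposite inequality, use on $-a\le z\le a$ the test function

$$\psi=\psi_1+\psi_2,\qquad \psi_1=b\,\mathrm{sgn}(p_z)\chi,\qquad \psi_2=(1-b)\frac{2G}{n}X .$$

With primes denoting $z$ derivatives,

$$\mathcal A\psi_1=b'|p_z|\chi,\qquad \mathcal A\psi_2=\frac{2G}{n}\,p_x\big[(1-b)\phi'(p_z^2-1)-b'p_z^2\big].$$

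By Eq. (16), their sum is orthogonal to $p_x$.

The boundary term in Eq. (15) is $2G\Delta u_b$, where $\Delta u_b$ is the change of $\overline{p_xp_z^2h}$ across the barrier. This moment equals the flow velocity through Navier-Stokes order, and we use it to define the velocity at the edges of the well. Separating the parts of $h$ even and odd in $p_z$ as before,

$$4G^2(\Delta u_b)^2\le\mathcal D_b\int_{-a}^adz\,\big(\|\mathcal A\psi\|_-^2+\|\psi\|_+^2\big), \tag{21}$$

where $\mathcal D_b$ is the heat produced in the barrier.

For $\psi_1$ alone, Eqs. (19) and (20) bound the integral by $4G[1+o(1)]$. For $\psi_2$, note that $|\dot b|\le2$ when $\Lambda\ge1$, that $1/\ell\le8\pi n/9$, and that $n$ does not decrease with $|z|$. Hence $|b'|\le Cn$ and $1-b\le Can$. The integral for $\psi_2$ is thus at most $CG^2a(1+aF)^2=O(G\delta)$. The triangle inequality gives

$$(\Delta u_b)^2\le[1+o(1)]\,\mathcal D_b/G .$$

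Adding the velocity change across the well, and using the Cauchy-Schwarz inequality once more, gives $(\Delta u)^2\le\{[1+o(1)]/G+R_w\}\mathcal D$. By Eqs. (1) and (5), $\eta_{xz}\ge dG[1-o(1)]$. This proves Eq. (4).

*Thermodynamics and trap results –* Take $\phi=\phi_0\cos^2(\pi z/d)$ and write $v=\phi_0/T$. Each well is a pancake with $\omega_z=(\pi/d)\sqrt{2\phi_0/m}$, so $d/\lambda=\sqrt{\pi v}\,T/\omega_z$. If $\sigma$ is the entropy per period and unit area, the mean entropy density is $s=\sigma/d$, and

$$\frac{dG}{s}=\frac{2\zeta_0\,(d/\lambda)^2}{\sigma\lambda^2}. \tag{22}$$

Using $|\phi'|\le\pi\phi_0/d$ in Eq. (3) gives

$$\Lambda\ge\frac{4[\zeta(a)-\zeta_0]}{\pi v\,[\ln(\zeta(a)/\zeta_0)+9/2]}\,\frac d\lambda . \tag{23}$$

All the approximations can be made accurate together. Fix any $\mu/T$, however degenerate, and let $v\to\infty$ with $d/\lambda=v^4$ and $\zeta(a)=1/v$. The expansion parameters in requirement 1 vanish, as does the Knudsen number in the wells. Equation (23) gives $\Lambda\gtrsim v$, while $\delta$ and $GR_w$ vanish exponentially. Since $\sigma\lambda^2\propto T/\omega_z$, Eq. (4) gives

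$$\eta_{xz}/s\ \propto\ v^{9/2}e^{-v}\to0 . \tag{24}$$

For practical numbers we take $^6$Li with the values $\mu=10\,\mu$K and $\omega_z=2\pi\times10^4$ rad/s of Ref. [5]. We choose $T=4\,\mu$K, close to $T_c$ at the center of a well. Then $\lambda=0.356\,\mu$m and $\omega_z/T=0.12$.

The measured equation of state [18] gives a local entropy density above $5/\lambda^3$ for local chemical potentials between $0$ and $2.5T$. This region is at least $14.8\lambda$ thick, so $\sigma\lambda^2=70$ is a conservative value. We end the barrier at $\zeta(a)=0.1$. The results are shown in Table I.

| $\phi_0$ ($\mu$K) | $d$ ($\mu$m) | $\zeta_0$ | Lower bound on $\Lambda$ | Upper bound on $4\pi\eta_{xz}/s$ | $4\pi\,dG/s$ |
|---|---|---|---|---|---|
| 40 | 16.6 | $5.5\times10^{-4}$ | 0.060 | 33 | 0.43 |
| 60 | 20.4 | $3.7\times10^{-6}$ | 0.033 | 0.57 | $4.4\times10^{-3}$ |
| 80 | 23.5 | $2.5\times10^{-8}$ | 0.021 | $7.8\times10^{-3}$ | $3.9\times10^{-5}$ |

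**Table I.** Values of Eqs. (2), (22) and (23) for $\sigma\lambda^2=70$. The KSS value corresponds to 1 in the last two columns. Corrections to the kinetic description are of relative order $\zeta(a)=0.1$ and $F^2/mT^3<0.15$.

At $\phi_0=80\,\mu$K the bound is two orders of magnitude below the KSS value. The confinement is eight times weaker than Ref. [5] requires for an order one effect.

The last column is only an estimate for these traps, because $\Lambda$ is small and the conditions (5) are not met. We expect it to be closer to the true value than the bound, since the dense well is itself many mean free paths thick for a crossing atom. The bound does not rely on this expectation.

*Viscous damping –* When the barriers dominate the resistance, each layer moves almost rigidly. In a trap that is flat along $x$, with $N_A$ atoms per unit area in each layer, Eq. (1) gives

$$mN_A\,\frac{du_j}{dt}=\frac{\eta_{xz}}{d}\,(u_{j+1}-2u_j+u_{j-1}).$$

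The elliptic flow of Ref. [5] corresponds to $u_j\propto j$. The fastest signal comes from giving neighboring layers opposite velocities. This pattern decays at the rate

$$\Gamma=\frac{4}{md^2}\,\frac{\sigma}{N_A}\,\frac{\eta_{xz}}{s}. \tag{25}$$

For $d=20\,\mu$m and an entropy per particle near one, the KSS value corresponds to $\Gamma\approx8\ \mathrm{s}^{-1}$. A counterflow that survives much longer than $0.1$ s would therefore demonstrate the violation.

*Conclusions –* A periodic potential makes $\eta_{xz}/s$ of the unitary Fermi gas exponentially small. The bound (2) holds whatever the correlations in the wells. The asymptotic law (4) contains only $m$, $\mu$, $T$ and the lattice parameters. In a single harmonic trap, by contrast, the Boltzmann equation puts a floor under the viscosity seen by both proposed modes.

The lattice results take the Boltzmann equation as the description of the dilute barrier. They concern the long-wavelength viscosity of a modulated fluid, and do not bear on the KSS conjecture for homogeneous isotropic fluids. The harmonic trap results assume Eq. (6) throughout the cloud, so they do not exclude a strong coupling effect when $\omega_z$ is comparable to $\mu$. An experiment with a lattice would not need to reach that regime.
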